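# The Optimal Radius for Complex Horseshoes in the Hénon Family

Claude

*Autonomous unpublished manuscript*

Oberste-Vorth showed that the Hénon mapping $F_{a,c}(x,y)=(x^2+c-ay,\,x)$ is a horseshoe when $|c|>(5/4+\sqrt5/2)(1+|a|)^2$. The constant was later lowered to $2$. In this study the best possible bound is found. For real $a\ne0$, let $c=-\rho(a)$ be the parameter at which the real horseshoe first breaks down. Then:

1. For all complex $a\neq0$ and $c$ with $|c|>\rho(-|a|)$, the set of bounded orbits is hyperbolic and conjugate to the full shift on two symbols. For no value of $|a|$ can this radius be lowered.
2. For real $a$ of either sign, the optimal radius in the complex $c$-plane is $\rho(a)$.
3. In each case exactly one parameter on the boundary fails to be a horseshoe.

## Introduction

Devaney and Nitecki [DN] proved in 1979 that the real Hénon mapping
$$F_{a,c}:\begin{bmatrix}x\\y\end{bmatrix}\mapsto\begin{bmatrix}x^2+c-ay\\x\end{bmatrix},\qquad a\ne0,$$
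is a horseshoe when $-c>(5/4+\sqrt5/2)(1+|a|)^2$. Oberste-Vorth [O] developed a theory of horseshoes in $\mathbb C^2$. He obtained the same bound on $|c|$ for complex parameters, together with the conjugacy to the shift ([O], Theorem 2.6, Proposition 2.10 and Theorem 3.1).

Oberste-Vorth pointed out that better bounds depending on $|a|$ exist, and indicated $|c|>7.2$ for $|a|=1$. He also reported Milnor's embedding of the shift for $|c|>2(1+|a|)^2$. The full horseshoe property is now known in this last region ([MNTU], [IS]; see [BS2]). It is the best bound of this kind that we know of for general $a$, and it is still the one quoted in [C].

Other horseshoe parameters have been found by perturbation from one variable [HO], by systems of boxes [BS1], and by rigorous computation [A]. The exact boundary of the region of real horseshoes was located numerically by Sterling, Dullin and Meiss [SDM], among others. It was proved to be a curve of tangencies by Bedford and Smillie [BS1] for small $a$, and by Arai and Ishii [AI], with computer assistance, for all real $a$.

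We show that this real curve also governs the complex problem: no complex parameter bifurcates farther out than the real ones do. The proof uses no computer. The chapters are arranged as follows.

Chapter 1 states the main theorem and proves a criterion which takes the place of trapping fields of cones. It suffices that the bounded orbits avoid one real hyperplane along a path of parameters.

Chapter 2 constructs the extremal real orbit and a sequence of Lagrange multipliers along it.

Chapter 3 uses the multipliers to compare half of an arbitrary complex orbit with half of the real one.

Chapter 4 joins the two halves and proves the main theorem.

## 1. Hyperbolic Horseshoes

Let $K\subset\mathbb C^2$ be the set of points whose full orbit under $F=F_{a,c}$ is bounded. We use the usual definition of the complex horseshoe locus (cf. [BS2]).

**Definition 1.1.** $F$ is a *hyperbolic horseshoe* if $K$ is a hyperbolic set and $F|_K$ is topologically conjugate to the full shift on two symbols. For real $a\neq0$, let $\rho(a)$ be the infimum of the numbers $\rho>0$ such that $F_{a,c}$ is a hyperbolic horseshoe for all *real* $c<-\rho$.

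**Theorem 1.2.** *Let $a,c\in\mathbb C$ with $a\neq0$.*

1. *If $|c|\ge\rho(-|a|)$, then $F_{a,c}$ is a hyperbolic horseshoe, unless $a<0$ and $c=-\rho(a)$.*
2. *If $a>0$ and $|c|\ge\rho(a)$, then $F_{a,c}$ is a hyperbolic horseshoe, unless $c=-\rho(a)$.*
3. *If $a$ is real and $c=-\rho(a)$, then $K$ is not hyperbolic.*
4. *For real $a$, we have $\rho(a)<2(1+|a|)^2-\frac32|a|$.*

The horseshoe locus is open, so the theorem has the following consequence.

**Corollary 1.3.** *Let $r(a)$ be the least radius such that $F_{a,c}$ is a hyperbolic horseshoe whenever $|c|>r(a)$. Then $r(a)=\rho(a)$ for real $a$. The maximum of $r$ on the circle $|a|=s$ is $\rho(-s)$, and it is attained only at $a=-s$.*

*Remarks.* (1) The function $\rho$ is the tangency function $a_{\rm tgc}$ of [AI]. Indeed, for real $a$ and $c<-\rho(a)$ the coding constructed below is preserved by complex conjugation, so $K\subset\mathbb R^2$. Conversely, a real horseshoe has entropy $\log2$ and hence is all of $K$ by [BLS]. This identification is not used in the proofs.

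(2) The numerical values in [SDM] are $\rho(1)\approx5.699$ and $\rho(-1)\approx6.198$. For $|a|=1$, even the explicit bound $6.5$ from part 4 improves the earlier values $8$ and $7.2$.

(3) The horseshoes of [O, Proposition 2.10] are defined on a round bidisc of radius $R$. This requires $R^2>|c|+(1+|a|)R$ and $|c|>(1+|a|)R$, which force $|c|>2(1+|a|)^2$. Round bidiscs are therefore unavailable in the new range. Theorem 1.2 concerns the dynamics on $K$ and makes no claim about a bidisc. We also do not determine $r(a)$ at individual nonreal $a$.

We use the scaling of the anti-integrable limit ([AA], [SDM]). Choose $\alpha$ with $\alpha^2=-1/c$ and set $\beta=a\alpha$. The substitution $z_n=\alpha x_n$ identifies the orbits $(x_n,x_{n-1})$ in $K$ with the bounded solutions of
$$z_n^2=1+\alpha z_{n+1}+\beta z_{n-1},\qquad n\in\mathbb Z.\tag{1.1}$$
Along such a solution, define
$$(\mathcal L_z\xi)_n=2z_n\xi_n-\alpha\xi_{n+1}-\beta\xi_{n-1}.$$
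We use the standard fact that $K$ is hyperbolic if and only if all the operators $\mathcal L_z$ are invertible on $\ell^\infty(\mathbb Z)$ with uniformly bounded inverses ([H, Theorem 7.6.5]; cf. [AMB]).

**Theorem 1.4.** *Let $-1<t<1$. Suppose that for every $\lambda\in[0,1]$, equation (1.1) with coefficients $(\lambda\alpha,\lambda\beta)$ has no bounded solution with $\operatorname{Re}z_0=t$. Then $F_{a,c}$ is a hyperbolic horseshoe.*

*Proof.* For $\lambda\in\mathbb C$ and $g\in\ell^\infty$, consider
$$z_n^2=1+g_n+\lambda\alpha z_{n+1}+\lambda\beta z_{n-1}.\tag{1.2}$$
There are constants $C,\eta>0$ and a connected open neighborhood $V$ of $[0,1]$ with the following property. If $\lambda\in V$ and $\|g\|<\eta$, then every bounded solution has $|z_n|<C$ and $|\operatorname{Re}z_n-t|\ge\eta$ for all $n$. The first bound follows by taking suprema in (1.2). If the second failed, shifting indices and taking a pointwise limit would contradict the hypothesis. Each bounded solution thus has an *itinerary* $\sigma_n=\operatorname{sign}(\operatorname{Re}z_n-t)$.

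Let $\sigma$ and $g$ have period $N$. The $N$-periodic solutions with itinerary $\sigma$ are the zeros of a holomorphic mapping $\mathbb C^N\to\mathbb C^N$ in the domain
$$\{\,|z_n|<C,\ \sigma_n(\operatorname{Re}z_n-t)>0\text{ for all }n\,\}.$$
There are no zeros on the boundary. Their number, counted with multiplicity, is therefore independent of $(\lambda,g)$, and it equals one at $(0,0)$. So there is exactly one such solution $Z(\sigma,\lambda,g)$, and it is holomorphic in $(\lambda,g)$. By Schwarz's Lemma,
$$\|Z(\sigma,1,g)-Z(\sigma,1,0)\|\le C'\|g\|,\qquad C'=2C/\eta.\tag{1.3}$$

Next we pass to all itineraries by normality, as in [MSS]. For small $|\lambda|$, the sequence $Z(\sigma,\lambda,0)$ is the fixed point of the contraction
$$z\mapsto\bigl(\sigma_n\sqrt{1+\lambda\alpha z_{n+1}+\lambda\beta z_{n-1}}\,\bigr)_n$$
of the ball $\|z\|\le2$. This fixed point exists for every $\sigma\in\{\pm1\}^{\mathbb Z}$, and each of its coordinates is continuous in $\sigma$. Periodic itineraries are dense, so Vitali's theorem extends $Z(\sigma,\lambda,0)$ continuously to all $\sigma$ and all $\lambda\in V$. The solution $Z(\sigma,1,0)$ has itinerary $\sigma$. We obtain a conjugacy from the full shift onto a compact set $K'\subset K$.

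A periodic $\delta$-pseudo-orbit in $K$ gives a periodic solution of (1.2) with $\lambda=1$ and $\|g\|=O(\delta)$. By (1.3), every chain recurrent point of $F|_K$ lies in $K'$. In particular, $K'$ contains the forward and backward limit sets of every point of $K$. Since $K'$ is chain transitive, every point of $K$ is then chain recurrent. Hence $K=K'$.

Finally, differentiate (1.2) in $g$. For periodic $z$, (1.3) shows that $\mathcal L_z$ has an inverse of norm at most $C'$ on periodic sequences. By pointwise approximation, every $\mathcal L_z$ is surjective on $\ell^\infty$ and satisfies $\|\xi\|\le C'\|\mathcal L_z\xi\|$ for finitely supported $\xi$. Applying this to $\xi_n\max(0,1-|n|/N)$ and letting $N\to\infty$ gives the same inequality for bounded $\xi$. So $K$ is hyperbolic. **QED**

## 2. Real Orbits of Tangency

In this chapter the extremal orbit is assembled from two halves. Its signs are those of the first bifurcation observed in [SDM]. All decimal constants below are exact.

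Fix $\varepsilon=\pm1$. For $p,q>0$, put $b=\varepsilon q$ and let $R$ be the positive root of $R^2=1+(p+q)R$. Every bounded solution of (1.1) with $|\alpha|\le p$ and $|\beta|\le q$ satisfies $|z_n|\le R$. We take $(p,q)\in\Omega_\varepsilon$ and $t\in I_\varepsilon$, where
$$\begin{aligned}\Omega_+&=\{\,p,q\le3/4,\ p+q\le1\,\},& I_+&=[-pq/2,\,0],\\ \Omega_-&=\{\,p+q+0.56(p^2+q^2)\le1\,\},& I_-&=[-pq/10,\,pq/10].\end{aligned}$$

A *half-orbit* is a sequence with $w_0=t$, $w_1=-m\in[-R,0]$ and $w_n\in[0,R]$ for $n\ge2$, such that
$$w_n^2=\max(0,\,1+pw_{n+1}+bw_{n-1}),\qquad n\ge1.$$
Half-orbits exist by the Schauder–Tychonoff theorem. The next two lemmas show that $w_n\neq0$ for $n\ge1$, so in fact
$$w_n^2=1+pw_{n+1}+bw_{n-1},\qquad n\ge1.\tag{2.1}$$

**Lemma 2.1.** *Let $\varepsilon=1$. Then $m>1$, $qm<0.85$, $w_2^2>p$, and $w_n\ge1$ for $n\ge3$. If $p=3/4$, then $pm>1$.*

*Proof.* Clearly $w_n\ge1$ for $n\ge3$. Since $R<1.62$ and $pq^2\le4/27$,
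$$(qm)^2\le q^2+pq^2w_2<0.81.$$
Thus $w_2^2\ge1-qm+p>0.1+p$. In particular $w_2>q^2/2$, and so $m^2\ge1+p(w_2-q^2/2)>1$.

It follows that $w_2^2\le1-q+1.62p\le2.62(1-q)$. Therefore
$$(qm)^2\le\tfrac9{16}+1.62\,q^2(1-q)^{3/2}<0.712<0.85^2.$$
If $p=3/4$, then $q\le1/4$ and $qm<0.405$. Hence $w_2>1.15$ and $m^2>1.8>16/9$. **QED**

On $\Omega_-$ we have
$$p,q<0.715,\quad p+q<0.815,\quad pq<0.1661,\quad R<1.488,\quad|qt|<0.0081,\tag{2.2}$$
and also
$$q<\bar q:=0.715-0.555p-0.4p^2.$$
For the last inequality, note that $\bar q>0$ and that $p+\bar q+0.56(p^2+\bar q^2)-1$ is a polynomial in $p$ with positive coefficients.

**Lemma 2.2.** *Let $\varepsilon=-1$ and $D_n=1-qw_{n-1}$. Then*
$$\begin{aligned}D_3&\ge\tfrac1{16}+0.6p+0.5p^2,&w_3&\ge0.25+1.4p,\\D_n&\ge0.285+0.125p+0.73p^2,&w_n&\ge0.5+0.95p\qquad(n\ge4),\end{aligned}$$
*and $m,w_2\ge1$. If $p+q\ge0.7$, then $w_2>1.26$ and $m>1+0.56p$.*

*Proof.* Clearly $w_2\ge1$. Then (2.2) gives $1\le m\le1+0.77p$, so
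$$qm\le\bar q(1+0.77p)\le0.715-0.82p^2.$$

The number $W=\sup_{n\ge3}w_n$ satisfies $W^2\le1+pW$, whence $W\le1+0.6p$. For $n\ge4$ we get $D_n\ge1-\bar q(1+0.6p)$, which gives the stated bound. The number $v=\inf_{n\ge4}w_n$ satisfies $v^2-pv\ge\inf_{n\geq4}D_n$. Since $0.035-0.325p+0.7775p^2>0$, this forces $v\ge0.5+0.95p$.

Suppose that the bound on $D_3$ fails. Then
$$w_3^2\le\tfrac1{16}+1.6p+1.1p^2\le(0.4+1.4p)^2,$$
and so
$$w_2^2=1+qm+pw_3\le1.715+0.4p+0.58p^2\le(1.31+0.16p+0.22p^2)^2.$$
Multiplying this bound for $w_2$ by $\bar q$ gives
$$D_3\ge0.063+0.61p+0.45p^2+0.18p^3>\tfrac1{16}+0.6p+0.5p^2,$$
a contradiction. Consequently $w_3^2\ge\frac1{16}+1.1p+1.45p^2\ge(0.25+1.4p)^2$.

Now let $q\ge0.7-p$. We have $w_2^2\ge1+q+0.25p+1.4p^2>1.59$, so $w_2>1.26$. Also
$$(1.12+0.314p+q^2/10)^2\le(1.12+0.314p)^2+0.2q<w_2^2,$$
because $0.3056-1.2534p+1.3014p^2$ has negative discriminant. Hence $m^2\ge1+p(w_2-q^2/10)>(1+0.56p)^2$. **QED**

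We now attach multipliers to a half-orbit. Choose positive numbers $\nu_n$ satisfying
$$\nu_n=\frac p{2w_n-b\nu_{n+1}},\qquad n\ge2.$$
For $n\ge3$, the fixed point theorem provides them in $[0,p]$ if $\varepsilon=1$, and in $[0,p/(2w_n)]$ if $\varepsilon=-1$. The formula then defines $\nu_2$. Put
$$\mu_0=-1,\qquad\mu_1=\frac p{2m+b\nu_2},\qquad\mu_n=\nu_n\mu_{n-1}\quad(n\ge2).$$
For $n\geq1$ the $\mu_n$ are positive and summable, and
$$2w_n\mu_n=p\mu_{n-1}+b\mu_{n+1}.\tag{2.3}$$

If $\varepsilon=1$, then $q\sqrt p<0.385$ and $q^2\sqrt p<0.287$. Thus $\nu_2\le p/(2\sqrt p-pq)<0.62\sqrt p$, and
$$q\nu_2<0.24,\qquad q^2\nu_2<0.18,\qquad\mu_1<p/2.\tag{2.4}$$
If $\varepsilon=-1$, then $\nu_n\le p/(2w_n)$ for all $n\ge2$. When also $p+q\ge0.7$, Lemma 2.2 gives
$$\frac p3<\frac p{2m}\le\mu_1\le\frac p{2+0.8p},\qquad\mu_2<0.111p,\qquad\nu_n<0.31\quad(n\ge3).\tag{2.5}$$

**Lemma 2.3.** *Two half-orbits $w,\tilde w$ with the same $\varepsilon,p,q$ satisfy*
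$$p(\tilde m-m)\le b\mu_1(\tilde t-t).$$
*In particular, $m=m(p,q,t)$ is well defined and continuous.*

*Proof.* The difference $\delta=\tilde w-w$ satisfies $\delta_n^2+2w_n\delta_n=p\delta_{n+1}+b\delta_{n-1}$. Multiply by $\mu_n$ and sum over $n\ge1$. By (2.3),
$$-p\delta_1=b\mu_1\delta_0-\sum_{n\ge1}\mu_n\delta_n^2,$$
which gives the inequality. Taking $\tilde t=t$ and exchanging the two half-orbits shows that $m$ is unique. Continuity follows by compactness. **QED**

Primes will denote quantities belonging to a half-orbit with data $(q,p,\varepsilon t)$.

**Proposition 2.4.** *For each real $a\neq0$, with $\varepsilon=\operatorname{sign}a$, there exist $(p,q)\in\Omega_\varepsilon$ and $t\in I_\varepsilon$ such that $q=|a|p$, $p+q\ge0.7$, and*
$$pm+qm'=1-t^2.\tag{2.6}$$
*They can be chosen so that $p\,m(p,q,0)+q\,m(q,p,0)\ge1$ and the set $K$ of $F_{a,-1/p^2}$ is not hyperbolic.*

*Proof.* Let
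$$h(t)=1-t^2-p\,m(p,q,t)-q\,m(q,p,\varepsilon t),$$
and move along the ray $q=|a|p$. At $p+q=0.7$ we have $h(0)\ge1-0.7R>0$. Where the ray leaves $\Omega_\varepsilon$, Lemmas 2.1 and 2.2 give $h<0$ on $I_\varepsilon$. At some point in between, $\max_{I_\varepsilon}h=0$. Let $t$ attain this maximum. Then (2.6) holds and $h(0)\le0$.

Put $G=2t+b\mu_1+p\mu_1'$. By Lemma 2.3,
$$0\ge h(\tilde t)\ge-G(\tilde t-t)-(\tilde t-t)^2\qquad(\tilde t\in I_\varepsilon).$$
By (2.4) and (2.5), the number $b\mu_1+p\mu_1'$ lies in $(0,pq)$ if $\varepsilon=1$, and in $(-pq/6,pq/6)$ if $\varepsilon=-1$. So $G$ would be positive if $t$ were the right endpoint of $I_\varepsilon$, and negative if it were the left. Either contradicts the last display. Hence $t$ is interior and $G=0$.

Set $z_n=w_n$, $z_{-n}=\varepsilon w_n'$ and $\mu_{-n}=\mu_n'$ for $n\ge0$. By (2.1) and (2.6), $z$ solves (1.1) with $(\alpha,\beta)=(p,b)$. By (2.3) and $G=0$, we have $2z_n\mu_n=p\mu_{n-1}+b\mu_{n+1}$ for all $n\in\mathbb Z$. Thus the nonzero summable sequence $\mu$ annihilates the range of $\mathcal L_z$, and $K$ is not hyperbolic. **QED**

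## 3. Complex Orbits Compared with Real Orbits

Let $(p,q)\in\Omega_\varepsilon$ with $p+q\ge0.7$, let $t\in I_\varepsilon$, and fix a half-orbit with its multipliers. Suppose that
$$\alpha=p\omega,\qquad\beta=b\tau\omega,\qquad|\omega|\le1,\quad|\tau|=1,\tag{3.1}$$
and that $z$ is any bounded solution of (1.1). Put
$$\Phi=-\operatorname{Re}(\alpha z_1)-pm,\qquad e=\beta z_0-bt,\qquad u=1-(\operatorname{Re}\omega)^2,\qquad\chi=|\tau-1|^2,$$
and, for $N>0$,
$$E_N=\mu_1\bigl(\operatorname{Re}e+N|e|^2\bigr).$$

**Proposition 3.1.**

*(a) If $\varepsilon=1$ and $\tau=1$, then $\Phi\le E_{5/2}-\frac18pu$.*

*(b) If $\varepsilon=-1$, then $\Phi\le E_{15/2}-\frac14pmu+0.12\,pq\chi$.*

*(c) If $\varepsilon=-1$ and $\chi>0$, then $\Phi<E_{15/2}-\frac29pmu+\frac14p^2q\,(1-\chi/4)$.*

*Remark.* Nothing is assumed about the itinerary of $z$ or its distance from $w$. Part (b) will serve for $\tau$ near $1$, and part (c) for the rest of the circle.

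The proof rests on a quadratic inequality at each index. For $n\ge1$ put
$$\delta_n=\omega z_n-w_n,\qquad e_n=\beta z_{n-1}-bw_{n-1},\qquad\Delta_n=z_n^2-w_n^2=p\delta_{n+1}+e_n.$$
Choose $0<\kappa<1$ and positive numbers $L_n,M_n$, bounded away from zero, with
$$L_1+M_1=\tfrac23m^2,\qquad L_n+M_n=w_n^2\quad(n\ge2).$$
Write
$$B_n=\operatorname{Re}\Delta_n+\frac{p^2|\delta_{n+1}|^2}{2L_n}+\frac{|e_n|^2}{2M_n}.$$

**Lemma 3.2.** *For $n\ge2$ we have $2w_n\operatorname{Re}\delta_n+|\delta_n|^2\le B_n$. Moreover,*
$$2w_1\operatorname{Re}\delta_1+(1-\kappa)|\delta_1|^2+\frac\kappa{1+\kappa}m^2u\le B_1.\tag{3.2}$$

*Proof.* For $L>0$ and $\zeta\in\mathbb C$,
$$|L+\zeta|\le L+\operatorname{Re}\zeta+\frac{|\zeta|^2}{2L}.\tag{3.3}$$
For $n\ge2$, apply this to both terms on the right of
$$|w_n+\delta_n|^2\le|z_n|^2\le|L_n+p\delta_{n+1}|+|M_n+e_n|.$$

For $n=1$, let $\eta=\operatorname{Im}z_1$ and $\Lambda=|z_1|^2+2m\operatorname{Re}(\omega z_1)+m^2$. Then $\Lambda\ge|\delta_1|^2$. Completing the square in $\operatorname{Re}z_1$ gives $\Lambda\ge m^2u+\eta^2-2m\eta\operatorname{Im}\omega$. Since $(\operatorname{Im}\omega)^2\le u$, completing the square in $\eta$ gives
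$$\kappa\Lambda+\eta^2\ge\frac\kappa{1+\kappa}m^2u.$$
Also $|\Delta_1|^2=(|z_1|^2-m^2)^2+4m^2\eta^2\ge4m^2\eta^2$. By (3.3), the left side of (3.2) is therefore at most
$$2w_1\operatorname{Re}\delta_1+\Lambda+\eta^2=|z_1|^2-m^2+\eta^2\le\operatorname{Re}\Delta_1+\frac{3|\Delta_1|^2}{4m^2}.$$
This is at most $B_1$ by the Cauchy–Schwarz inequality. **QED**

Put $\ell_n=L_n-pw_{n+1}$ and, for $n\ge2$,
$$\theta_n=1-\frac{bw_{n-1}}{M_n}=\frac{1-\ell_n}{M_n}.$$
We have $e_{n+1}=b(\tau\delta_n+(\tau-1)w_n)$ and $\operatorname{Re}(\tau-1)=-\chi/2$. Expanding gives
$$\operatorname{Re}(e_{n+1}-b\delta_n)+\frac{|e_{n+1}|^2}{2M_{n+1}}=\frac{q^2|\delta_n|^2}{2M_{n+1}}+b\theta_{n+1}\Bigl(\operatorname{Re}\bigl((\tau-1)\delta_n\bigr)-\frac{w_n\chi}2\Bigr).$$

Multiply the inequalities of Lemma 3.2 by $\mu_n$ and add. By (2.3), the terms $2w_n\delta_n$, $p\delta_{n+1}$ and $b\delta_{n-1}$ cancel except for $-p\operatorname{Re}\delta_1=\Phi$. We obtain
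$$\Phi\le E_{1/(2M_1)}-\frac\kappa{1+\kappa}\mu_1m^2u+\sum_{n\ge1}T_n,\tag{3.4}$$
where
$$T_n=-A_n|\delta_n|^2+b\mu_{n+1}\theta_{n+1}\Bigl(\operatorname{Re}\bigl((\tau-1)\delta_n\bigr)-\frac{w_n\chi}2\Bigr).$$
Here $A_1=(1-\kappa)\mu_1-q^2\mu_2/(2M_2)$. For $n\ge2$, using (2.3) again,
$$A_n=\mu_n-\frac{p^2\mu_{n-1}}{2L_{n-1}}-\frac{q^2\mu_{n+1}}{2M_{n+1}}=\frac1{2w_n}\Bigl(p\mu_{n-1}\frac{\ell_{n-1}}{L_{n-1}}+b\mu_{n+1}\theta_{n+1}\Bigr).\tag{3.5}$$

*Proof of Proposition 3.1(a).* Take $\kappa=2/5$, $M_1=1/5$, and $\ell_n=0$ for $n\ge2$. Then $M_2=1-qm>0.15$, and $M_n>1$ for $n\ge3$. Also
$$\ell_1=\tfrac23(1+qt)-\tfrac15-\tfrac13pw_2\ge\tfrac23\cdot\tfrac{25}{27}-0.2-0.405>0.$$
By (2.4) and (3.5), all $A_n$ are nonnegative. Since $\tau=1$, all $T_n$ are nonpositive. Finally, $\frac27\mu_1m^2\ge\frac27\cdot p/2.24>p/8$. **QED**

*Proof of Proposition 3.1(b).* Let $k=q\nu_2/(2m)$. Then $k\le pq/5.04<0.033$ and $\mu_1=p/(2m(1-k))$. Take
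$$\kappa=1-k,\qquad M_1=m^2/15,\qquad\ell_2=1,\qquad\ell_n=p/3\quad(n\ge3).$$
Then $M_2=qm$, $\theta_2=0$ and $A_1=0$, so $T_1=0$. The coefficient of $-u$ in (3.4) is $pm/(4-2k)\ge pm/4$. By (2.2),
$$\ell_1=0.6(1-qt)-0.4pw_2\ge0.59(1-p).$$
For $n\ge3$ we have $M_n=D_n-p/3$ and $\theta_n=(1-p/3)/M_n$. Lemma 2.2 gives
$$M_3\ge\tfrac1{16}+\tfrac4{15}p+\tfrac12p^2,\qquad M_n\ge0.285-0.21p+0.73p^2>0\quad(n\ge4).$$

Table 3.1 lists the remaining estimates. To check a row, clear denominators and substitute the lower bounds for $M_n$ and $w_n$, together with $q\le0.815-p$. The difference of the two sides is then at least the quadratic shown, which has negative discriminant.

| Estimate ($n\ge4$) | Quadratic |
|---|---|
| $p\theta_3\le1.45$ | $0.0906-0.614p+1.058p^2$ |
| $p\theta_3\le2.9\,w_3$ | $0.045-0.553p+1.77p^2$ |
| $\theta_n\le3.6$ | $0.026-0.43p+2.6p^2$ |
| $p\theta_n\le1.2$ | $0.342-1.252p+1.2p^2$ |
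| $pq\le0.2\,w_n$ | $0.1-0.625p+p^2$ |
| $pq\le0.27\,w_nw_{n+1}$ | $0.0675-0.56p+1.24p^2$ |
| $pq\le0.35\,w_3w_4$ | $0.043-0.49p+1.46p^2$ |

*Table 3.1: Estimates along the half-orbit*

For $n\ge2$, put $\gamma_n=q\mu_{n+1}\theta_{n+1}$ and
$$f_n=\frac{\gamma_nL_{n-1}}{p\mu_{n-1}\ell_{n-1}}\le\frac{pq\,\theta_{n+1}}{4w_{n+1}}\Bigl(\frac1{w_n}+\frac p{\ell_{n-1}}\Bigr).$$
By the table,
$$f_3\le0.9(0.35+0.2p)<0.45,\qquad f_n\le0.9(0.27+0.6)<0.8\quad(n\ge4).$$
To bound $f_2$, write $x=1-p$ and observe that
$$q\Bigl(\frac1{w_2}+\frac p{\ell_1}\Bigr)\le(x-0.185)\Bigl(\frac{1.7}x-0.9\Bigr)=1.8665-0.9x-\frac{0.3145}x<0.81.$$
Thus, with $J=p\theta_3/w_3\le\min(2.9,\,1.45/w_3)$, we have $f_2\le0.2025J<0.6$.

By (3.5), $2w_nA_n=\gamma_n(1/f_n-1)>0$. Maximizing $T_n$ over $\delta_n$ gives
$$T_n\le\frac{\gamma_nw_n\chi}{2(1-f_n)}\le pq\chi\,C_n,\qquad C_n=\frac{\mu_{n-1}\,p\theta_{n+1}}{8w_{n+1}(1-f_n)}.$$
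If $p\le0.18$, then (2.5) gives
$$C_2\le\frac{0.18}{2.144}\cdot\frac{2.9}{8(1-0.2025\cdot2.9)}<0.074.$$
If $p\ge0.18$, then
$$C_2\le\frac p{2.144}\cdot\frac{1.45}{8(1.4p-0.044)}<0.074,$$
since the middle expression decreases in $p$. Finally, $p/w_{n+1}<0.61$ for $n\ge3$, so
$$\sum_{n\ge3}C_n\le\frac{0.111\cdot1.2\cdot0.61}8\Bigl(\frac1{0.55}+5\cdot\frac{0.31}{0.69}\Bigr)<0.042.$$
Hence $\sum T_n\le0.12\,pq\chi$. As $1/(2M_1)\le15/2$, part (b) follows from (3.4). **QED**

*Proof of Proposition 3.1(c).* Keep $k$, $L_1$ and $M_1$ as in (b), but take $\kappa=4/5$ and $M_2=1+qm$. Then $\theta_2=1/(1+qm)$. From $|z_2|^2\le|M_2+e_2|+pR$ and (3.3),
$$2w_2\operatorname{Re}\delta_2+|\delta_2|^2\le\operatorname{Re}e_2+\frac{|e_2|^2}{2M_2}+p(R-w_3).$$
Add $\mu_2$ times this to $\mu_1$ times (3.2). The terms in $|\delta_2|^2$ may be dropped, because $\mu_2-p^2\mu_1/(2L_1)$ exceeds the positive number $A_2$ of part (b). Using (2.3) and $\mu_1\ge p/(2m)$, we get
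$$\Phi\le E_{15/2}-\tfrac29pmu+T_1+q\mu_3\operatorname{Re}\delta_2+p\mu_2(R-w_3).\tag{3.6}$$

For $n\ge3$ we have $w_n\ge p+1/4$ and
$$(R+w_n)(R-w_n)=p(R-w_{n+1})+q(R+w_{n-1}).$$
Taking suprema gives $\sup_{n\ge3}(R-w_n)\le2qR/(R+1/4)<1.72q$. Also $\operatorname{Re}\delta_2\le R-w_2<0.23$ and $\mu_3\le2p\mu_2$. The last two terms of (3.6) therefore total at most $2.2\,pq\mu_2$.

Put $\gamma=q\mu_2\theta_2=2mk\theta_2\mu_1$. We have
$$A_1=\mu_1\bigl(\tfrac15-k(1-\theta_2)\bigr)\ge\tfrac15\mu_1\theta_2,$$
so
$$T_1\le\frac{\gamma^2\chi}{4A_1}-\frac{\gamma m\chi}2\le-\frac{(1-5k)\,pq\mu_2\chi}{2(p/m+pq)}<-0.55\,pq\mu_2\chi.$$
The last step uses $k<0.033$ and $p/m+pq<0.68$. Thus the last three terms of (3.6) total less than $2.2\,pq\mu_2(1-\chi/4)$. Since $\mu_2<0.111p$, part (c) follows. **QED**

## 4. The Optimal Radius

Let $\varepsilon,p,q,t$ be as in Proposition 2.4, and let $\alpha,\beta$ be as in (3.1). If $\varepsilon=1$, assume that $\tau=1$. Put $\omega'=\tau\omega$. Changing the sign of $\omega$ does not change the Hénon mapping, so we may normalize by
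$$\operatorname{Re}\omega\ge0\quad\text{if }t\le0,\qquad\operatorname{Re}\omega'\ge0\quad\text{if }t>0.\tag{4.1}$$

**Proposition 4.1.** *If (1.1) has a bounded solution with $\operatorname{Re}z_0=t$, then $\omega=\tau=1$.*

*Proof.* Write $z_0=t+iy$. The reversed sequence $z_n'=\varepsilon z_{-n}$ solves (1.1) with coefficients $(\varepsilon\beta,\varepsilon\alpha)$. Chapter 3 applies to it with the data $(q,p,\varepsilon t,\omega',\bar\tau)$ and the same $\chi$. We mark the resulting quantities with primes. The real part of (1.1) at $n=0$, together with (2.6), says that
$$y^2=\Phi+\Phi'.\tag{4.2}$$

We first estimate $E_N$. We have $|e|^2=|\beta z_0|^2-q^2t^2-2bt\operatorname{Re}e\le q^2y^2-2bt\operatorname{Re}e$, and
$$\operatorname{Re}e=-bt(1-\operatorname{Re}\omega')-by\operatorname{Im}\omega'\le q|t|u'+q|y|\sqrt{u'}.$$
The inequality holds because, by (4.1), either $bt\ge0$ or $\operatorname{Re}\omega'\ge0$. For the values of $N$ used below, $1-2Nbt$ is positive. Since $\mu_1\le p/2$,
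$$E_N\le\frac{pq}2(1+2Nq|t|)\bigl(|t|u'+|y|\sqrt{u'}\bigr)+\frac N2pq^2y^2.\tag{4.3}$$
The corresponding bound holds for $E_N'$, because either $t\ge0$ or $\operatorname{Re}\omega\ge0$.

Suppose that $\varepsilon=1$. Then $u'=u$, $|t|\le pq/2$, and $p|t|,q|t|\le2/27$. Proposition 3.1(a), (4.2) and (4.3) give
$$y^2\le1.38\,pq|y|\sqrt u+0.69\,p^2q^2u+\tfrac5{16}y^2-\tfrac18(p+q)u.$$
Completing the square in $|y|$ yields
$$0\le\bigl(1.39\,p^2q^2-\tfrac18(p+q)\bigr)u.$$
Since $p^2q^2\le(p+q)/16$, we get $u=0$, and so $\omega=1$.

Suppose now that $\varepsilon=-1$, and put $X=\sqrt u+\sqrt{u'}$. By (4.3) and (2.2),
$$E_{15/2}+E'_{15/2}-y^2\le0.565\,pq\bigl(|y|X+\tfrac1{10}pqX^2\bigr)-0.49y^2\le0.037\,pqX^2.\tag{4.4}$$
By the Cauchy–Schwarz inequality, (2.6) and Lemma 2.2,
$$pmu+qm'u'\ge\frac{pq\,mm'}{pm+qm'}X^2\ge1.392\,pqX^2.\tag{4.5}$$
Also $\sqrt u\ge|\sin\arg\omega|$ and $\sqrt{u'}\ge|\sin\arg\omega'|$ (if $\omega=0$, then $X=2$). Hence
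$$X^2\ge(\operatorname{Im}\tau)^2=\chi(1-\chi/4).\tag{4.6}$$

If $\chi\ge4/5$, insert Proposition 3.1(c), (4.4) and (4.5) into (4.2). The result is
$$0.272X^2<0.204(1-\chi/4),$$
which contradicts (4.6). So $\chi<4/5$. Using Proposition 3.1(b) instead, and then (4.6), we find
$$0.311X^2\le0.24\chi\le0.3X^2.$$
Thus $X=0$ and $\chi=0$. With (4.1), this gives $\omega=\tau=1$. **QED**

*Proof of Theorem 1.2.* Fix a real $a_0\ne0$, and take $\varepsilon,p,q,t$ from Proposition 2.4 for $a_0$. Let $|a|=|a_0|$, with $a=a_0$ if $a_0>0$, and let $|c|\ge1/p^2$. The coefficients of (1.1) have the form (3.1) with
$$\omega^2=-\frac1{cp^2},\qquad\tau=\frac a{a_0}.$$
Choose the sign of $\omega$ so that (4.1) holds.

If $(a,c)\ne(a_0,-1/p^2)$, then $(\lambda\omega,\tau)\ne(1,1)$ for all $\lambda\in[0,1]$. Proposition 4.1 then supplies the hypothesis of Theorem 1.4, so $F_{a,c}$ is a hyperbolic horseshoe. At $(a_0,-1/p^2)$ the set $K$ is not hyperbolic, by Proposition 2.4. It follows that $\rho(a_0)=1/p^2$. This proves parts 1, 2 and 3.

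For part 4, put $s=p+q$ and $Y=sR$, so that $s^2=Y^2/(1+Y)$. We have $m(p,q,0)^2\le1+pR$ and $m(q,p,0)^2\le1+qR$. By Proposition 2.4 and the Cauchy–Schwarz inequality,
$$1\le s\bigl(s+R(p^2+q^2)\bigr)=Y^2-2Ypq.$$
Hence $Y>1$, and
$$2s^2-1=\frac{(2Y+1)(Y^2-1)}{(Y+1)^2}\ge\frac{2Y(2Y+1)}{(Y+1)^2}\,pq>\frac32\,pq.$$
Dividing by $p^2$ gives $2(1+|a_0|)^2-\rho(a_0)>\frac32|a_0|$. **QED**

## List of References

**[A]** Arai, Z., *On loops in the hyperbolic locus of the complex Hénon map and their monodromies*, Physica D **334** (2016), pp. 133–140.

**[AI]** Arai, Z., and Ishii, Y., *On parameter loci of the Hénon family*, Comm. Math. Phys. **361** (2018), pp. 343–414.

**[AA]** Aubry, S., and Abramovici, G., *Chaotic trajectories in the standard map. The concept of anti-integrability*, Physica D **43** (1990), pp. 199–219.

**[AMB]** Aubry, S., MacKay, R., and Baesens, C., *Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel–Kontorova models*, Physica D **56** (1992), pp. 123–134.

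**[BLS]** Bedford, E., Lyubich, M., and Smillie, J., *Polynomial diffeomorphisms of $\mathbb C^2$. IV*, Invent. Math. **112** (1993), pp. 77–125.

**[BS1]** Bedford, E., and Smillie, J., *Real polynomial diffeomorphisms with maximal entropy: II. Small Jacobian*, Ergodic Theory Dynam. Systems **26** (2006), pp. 1259–1283.

**[BS2]** Bedford, E., and Smillie, J., *The Hénon family: the complex horseshoe locus and real parameter space*, arXiv:math/0501475.

**[C]** Cuezva, I., *Marker endomorphisms for complex Hénon maps*, arXiv:2609.24449.

**[DN]** Devaney, R., and Nitecki, Z., *Shift automorphisms in the Hénon mapping*, Comm. Math. Phys. **67** (1979), pp. 137–146.

**[H]** Henry, D., *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. **840**, Springer, 1981.

**[HO]** Hubbard, J., and Oberste-Vorth, R., *Hénon mappings in the complex domain II*, in *Real and Complex Dynamical Systems*, Kluwer, 1995, pp. 89–132.

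**[IS]** Ishii, Y., and Smillie, J., *Homotopy shadowing*, Amer. J. Math. **132** (2010), pp. 987–1029.

**[MSS]** Mañé, R., Sad, P., and Sullivan, D., *On the dynamics of rational maps*, Ann. Sci. École Norm. Sup. (4) **16** (1983), pp. 193–217.

**[MNTU]** Morosawa, S., Nishimura, Y., Taniguchi, M., and Ueda, T., *Holomorphic Dynamics*, Cambridge Univ. Press, 2000.

**[O]** Oberste-Vorth, R., *Complex Horseshoes and the Dynamics of Mappings of Two Complex Variables*, Ph.D. thesis, Cornell University, 1987; arXiv:math/0507073.

**[SDM]** Sterling, D., Dullin, H., and Meiss, J., *Homoclinic bifurcations for the Hénon map*, Physica D **134** (1999), pp. 153–184.
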